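\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\title{Exact Recovery of Blurred One Dimensional Bar Codes
via a Direct Energy Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choksi and van Gennip found parameter regimes in which a blurred one
dimensional bar code is recovered exactly by minimising a total variation
energy with $L^2$ fidelity. We give a short proof of their theorems by
comparing the true bar code directly with an arbitrary competitor. Each bar or
space that the competitor gets entirely wrong saves at most two interfaces and
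costs more than that in fidelity, and no other error saves anything. Only two
integrals have to be evaluated, $\int_0^1s^2\,ds$ and $\int_0^1(1-s^2)^2\,ds$.
For the functionals with deconvolution the proof gives a larger parameter
regime and removes the boundary conditions.
\end{abstract}

\section{Introduction and notation}\label{sec:intro}

A one dimensional bar code stores information in the widths of a row of black
bars and white spaces. The smallest of these widths is its
\emph{$X$-dimension}. A scanner records a blurred version of the pattern, and
one may try to undo the blurring by minimising an energy of
Rudin--Osher--Fatemi type \cite{ROF} over binary functions. This article
concerns the question: \emph{When is the minimiser exactly the bar code that
was scanned?}

The variational approach to bar codes was proposed by Santosa and analysed by
Esedo\=glu \cite{Esedoglu}. Choksi and van Gennip \cite{CvG} then gave explicit
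sufficient conditions for exact recovery, including the case where the width of
the blur is not known. Later work treats two dimensional codes with $L^1$
fidelity \cite{CvGO}, error estimates for a known Gaussian blur with noise
\cite{ES}, and decoding based on the symbology \cite{ISW}. These papers address
different models, and we know of no proof of the theorems of \cite{CvG} other
than the original one. Our purpose is to give a much shorter proof.

We keep the notation of \cite{CvG}, and refer to its results by their numbers
in the arXiv version. Functions that agree a.e.\ are identified. The set of bar
codes is
\[
\B:=\bigl\{u\in BV(\R;\{0,1\}) : u=0 \text{ a.e.\ outside } [0,1]\bigr\}.
\]
Each $u\in\B$ is a step function with finitely many jumps, called
\emph{interfaces}, and their number is $\int_\R|u'|$. For $\omega>0$, the set
$\B_\omega$ consists of those $u\in\B$ whose bars and spaces (the maximal
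subintervals of $[0,1]$ on which $u=1$ and $u=0$ respectively) all have length
at least $\omega$. For $i,j\in\{0,1\}$, the set $\B^{ij}$ consists of those
$u\in\B$ that equal $i$ just to the right of $0$ and $j$ just to the left of
$1$, and $\B^{ij}_\omega:=\B^{ij}\cap\B_\omega$.

We write $\phi_\sigma\in\K$ if $\phi_\sigma$ is an even probability density
that is supported in $[-\sigma,\sigma]$ and non-increasing on $(0,\infty)$. The
main example is the hat function
\[
\hat\phi_\sigma(x):=\frac1\sigma\Bigl(1-\frac{|x|}\sigma\Bigr)_+,
\qquad s_+:=\max\{s,0\}.
\]
A kernel of size $0$ is understood to be the Dirac mass $\delta$.

Throughout, $z\in\B_\omega$ is the true bar code, $f_\sigma:=\phi_\sigma*z$ is
the observed signal, and $\lambda>0$. There are three functionals.
\begin{itemize}
\item Without deconvolution:
\[
F_1(u):=\int_\R|u'|+\lambda\|u-f_\sigma\|_{L^2(\R)}^2 .
\]
\item With deconvolution by the true kernel:
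\[
F_2(u):=\int_\R|u'|+\lambda\|\phi_\sigma*u-f_\sigma\|_{L^2(\R)}^2 .
\]
\item With deconvolution by a kernel of possibly different size $\rho$:
\[
F_3(u):=\int_\R|u'|+\lambda\|\phi_\rho*u-f_\sigma\|_{L^2(\R)}^2 .
\]
\end{itemize}
Each result below has two parts. The first identifies the values of $\lambda$
for which the minimiser is trivial, in terms of the dual norm
\[
\|f\|_*:=\sup\Bigl\{\Bigl|\int_\R fv\Bigr| :
v\in L^1(\R),\ \int_\R|v'|\le1\Bigr\}.
\]
The second, which is the substantial one, gives exact recovery.

\begin{theorem}\label{thm:F1}
Let $z\in\B_\omega$ and $\phi_\sigma\in\K$.
\begin{enumerate}
\item The zero function is the unique minimiser of $F_1$ over $BV(\R)$ if and
only if $\|f_\sigma\|_*\le\frac1{2\lambda}$.
\item Suppose that $\phi_\sigma=\hat\phi_\sigma$, $\sigma\le\omega$, and
\begin{equation}\label{eq:cond1}
\frac2\lambda+\frac23\,\sigma<\omega .
\end{equation}
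Then $z$ is the unique minimiser of $F_1$ over $\B$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:F3}
Let $z\in\B_\omega$ and $\phi_\sigma,\phi_\rho\in\K$.
\begin{enumerate}
\item The zero function is the unique minimiser of $F_3$ over $BV(\R)$ if and
only if $\|\phi_\rho*f_\sigma\|_*\le\frac1{2\lambda}$.
\item Suppose that $\phi_\sigma=\hat\phi_\sigma$, $\phi_\rho=\hat\phi_\rho$,
$\sigma\le\rho\le\frac\omega2$, and
\begin{equation}\label{eq:cond3}
\frac2\lambda+\frac{14}{15}\,\rho<\omega .
\end{equation}
Then $z$ is the unique minimiser of $F_3$ over $\B$.
\end{enumerate}
\end{theorem}

The case $\rho=\sigma$ reads as follows.

\begin{corol}\label{cor:F2}
Let $z\in\B_\omega$ and $\phi_\sigma\in\K$.
\begin{enumerate}
\item The zero function is the unique minimiser of $F_2$ over $BV(\R)$ if and
only if $\|\phi_\sigma*f_\sigma\|_*\le\frac1{2\lambda}$.
\item Suppose that $\phi_\sigma=\hat\phi_\sigma$, $\sigma\le\frac\omega2$, and
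$\frac2\lambda+\frac{14}{15}\sigma<\omega$. Then $z$ is the unique minimiser
of $F_2$ over $\B$.
\end{enumerate}
\end{corol}

\begin{remark}[Comparison with the original statements]
Theorem~\ref{thm:F1} and all the first parts are as in \cite{CvG}. Part~2 of
\cite[Theorem~1.2]{CvG} takes $z\in\B_\omega^{ij}$ and
$\sigma\le\rho\le\frac\omega2$, assumes
\begin{equation}\label{eq:old}
\frac2\lambda+\frac{-\sigma^3+5\rho\sigma^2+17\rho^3}{15\rho^2}<\omega,
\end{equation}
and concludes that $z$ is the unique minimiser over $\B^{ij}$. The second
fraction in \eqref{eq:old} is at least $\frac{17}{15}\rho$, and
$z\in\B^{ij}\subset\B$, so Theorem~\ref{thm:F3} contains that result. In the
same way Corollary~\ref{cor:F2} contains \cite[Corollary~1.3]{CvG}, where the
constant is $\frac{21}{15}$.
\end{remark}

A few words on the method and its sources are in order. The proof in \cite{CvG}
studies a minimiser. It obtains one by compactness, locates its interfaces by a
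first variation and an analysis of level sets, rules out narrow spaces by an
induction over the interfaces, and then lowers its energy by correcting one
interval. This last step splits into four cases of piecewise polynomial
integration, because the energy is expanded around a largely unknown function
and the cross term has to be bounded in the worst case. We expand around $z$
instead. For $F_3$ the cross term is then non-negative and can be dropped, and
what remains is estimated by the triangle inequality. None of the steps just
listed is needed.

Several ingredients are not new. The first parts are proved by Meyer's argument
\cite[\S1.14]{Meyer}, as they are in \cite{CvG}. That a loss of interfaces
forces a whole bar or space to be wrong is the idea of \cite[Lemma~2.8]{CvG},
and Lemma~\ref{lem:count} is a quantitative form of it. Lemma~\ref{lem:tails}
is a special case of Birnbaum's comparison of peakedness \cite{Birnbaum} (see
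also \cite{Anderson}). It replaces the monotonicity of double convolutions in
\cite[Lemma~2.13 and Appendix~B]{CvG}. That the fidelity term of $F_1$ is
affine on binary functions is familiar from \cite{CEN}. Direct comparisons with
the true image, there by means of a dual vector field, are used for $L^1$
fidelity in \cite{CE,CvGO}. The proofs below do not rely on any of these
references.

\section{Proofs of the Theorems}\label{sec:proofs}

We regard $F_1$ as $F_3$ with $\rho=0$, and write
$D(u):=\|\phi_\rho*u-f_\sigma\|_{L^2(\R)}^2$. Since $\phi_\rho$ is even,
expanding the square gives, for $v,w\in BV(\R)\subset L^1(\R)\cap L^2(\R)$,
\begin{equation}\label{eq:expand}
D(w+v)-D(w)=\|\phi_\rho*v\|_{L^2(\R)}^2
+2\int_\R v\,\bigl(\phi_\rho*\phi_\rho*w-\phi_\rho*f_\sigma\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:inj}
\|\phi_\rho*v\|_{L^2(\R)}>0\quad\text{if } v\ne0,
\end{equation}
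because the Fourier transform of the compactly supported kernel $\phi_\rho$ is
analytic and not identically zero, and so has only isolated zeros.

\subsection{The trivial minimiser}

Let $0\ne v\in BV(\R)$ and $\varepsilon\in\R$. By \eqref{eq:expand} with $w=0$,
\[
F_3(\varepsilon v)-F_3(0)=|\varepsilon|\int_\R|v'|
-2\lambda\varepsilon\int_\R v\,(\phi_\rho*f_\sigma)
+\lambda\varepsilon^2\|\phi_\rho*v\|_{L^2(\R)}^2 .
\]
If $2\lambda\bigl|\int_\R v\,(\phi_\rho*f_\sigma)\bigr|\le\int_\R|v'|$, this is
positive for every $\varepsilon\ne0$ by \eqref{eq:inj}. Otherwise it is
negative for small $\varepsilon$ of a suitable sign. The inequality holds for
all $v$ exactly when $\|\phi_\rho*f_\sigma\|_*\le\frac1{2\lambda}$, which
proves part~1 of all three results. \qed

\subsection{Proof of Theorem~\ref{thm:F1}, part 2}

From now on we fix $u\in\B$ with $u\ne z$, and put $v:=u-z$. The interfaces of
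$z$ cut $\R$ into open intervals, which we call \emph{cells}. Every cell has
length at least $\omega$, the outer ones being unbounded. We call a cell
\emph{inverted} if $u=1-z$ a.e.\ on it, and we let $m$ be the number of
inverted cells. Inverted cells are bounded, since $u=z=0$ outside $[0,1]$.

The next two lemmas serve for both theorems.

\begin{lemma}\label{lem:count}
We have $\int_\R|u'|\ge\int_\R|z'|-2m$. Consequently $F_3(u)>F_3(z)$, provided
that
\begin{equation}\label{eq:goal}
D(u)-D(z)>0\qquad\text{and}\qquad
D(u)-D(z)\ge mc\quad\text{for some } c>\tfrac2\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $n:=\int_\R|z'|$. Choose points $x_0<\dots<x_n$, one in each cell and none
an interface of $u$, such that $u(x_l)=z(x_l)$ unless the cell is inverted.
The values $z(x_l)$ alternate. Hence $u$ has an interface between $x_{l-1}$ and
$x_l$ unless one of these two points lies in an inverted cell, which happens
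for at most $2m$ values of $l$. This proves the first claim, and so
$F_3(u)-F_3(z)\ge\lambda\bigl(D(u)-D(z)\bigr)-2m$. Now use the first inequality
in \eqref{eq:goal} if $m=0$, and the second if $m\ge1$.
\end{proof}

For a probability density $k$ let $T_k(t):=\int_t^\infty k$ be its tail, with
$T_k(\infty):=0$. We also put $T_\delta:=0$ on $(0,\infty]$.

\begin{lemma}\label{lem:cell}
Let $k$ be an even probability density supported in $[-\omega,\omega]$, or
$k=\delta$. For $x$ in a cell $(a,b)$,
\[
v(x)\,(k*z-z)(x)=|v(x)|\,\bigl(T_k(x-a)+T_k(b-x)\bigr).
\]
\end{lemma}

\begin{proof}
For $k=\delta$ both sides vanish. Since $v(x)$ is either $0$ or $1-2z(x)$,
\[
v(x)\bigl(z(y)-z(x)\bigr)=|v(x)|\,|z(y)-z(x)| .
\]
Almost every $y$ with $|y-x|\le\omega$ lies in $(a,b)$ or in an adjacent cell.
For such $y$ the last factor is $0$ if $y\in(a,b)$ and $1$ otherwise. Multiply
by $k(x-y)$ and integrate in $y$.
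\end{proof}

The hat function has $2T_{\hat\phi_\tau}(t)=(1-t/\tau)_+^2$ for $t>0$. For
$0<\tau\le\omega$ and $x$ in a cell $(a,b)$ we define
\[
h_\tau(x):=1-2T_{\hat\phi_\tau}(x-a)-2T_{\hat\phi_\tau}(b-x)
=1-\Bigl(1-\frac{x-a}\tau\Bigr)_+^2-\Bigl(1-\frac{b-x}\tau\Bigr)_+^2 ,
\]
and we put $h_0:=1$. Then $h_\tau>0$. Indeed, the two numbers being squared lie
in $[0,1)$, and if both are non-zero their sum is $2-(b-a)/\tau\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:F1}, part 2]
We use \eqref{eq:expand} with $\rho=0$ and $w=z$. Since $v^2=|v|$,
Lemma~\ref{lem:cell} gives
\[
D(u)-D(z)=\int_\R\Bigl(v^2-2v\,(\hat\phi_\sigma*z-z)\Bigr)
=\int_\R|v|\,h_\sigma>0 .
\]
On an inverted cell $(a,b)$ we have $|v|=1$, so that cell contributes
\begin{equation}\label{eq:int1}
\int_a^bh_\sigma=b-a-2\sigma\int_0^1s^2\,ds\ \ge\ \omega-\frac23\,\sigma .
\end{equation}
By \eqref{eq:cond1}, condition \eqref{eq:goal} holds with
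$c=\omega-\frac23\sigma$. Thus $F_1(u)>F_1(z)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:F3}, part 2 and
Corollary~\ref{cor:F2}, part 2}

The only further fact we need is that more blurring makes tails heavier.

\begin{lemma}\label{lem:tails}
For $\rho,t>0$, the function $\tau\mapsto T_{\hat\phi_\rho*\hat\phi_\tau}(t)$
is non-decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $T:=T_{\hat\phi_\rho}$. By Fubini's theorem, scaling and evenness,
\[
T_{\hat\phi_\rho*\hat\phi_\tau}(t)=(\hat\phi_\tau*T)(t)
=\int_0^1\hat\phi_1(y)\,\bigl[T(t-\tau y)+T(t+\tau y)\bigr]\,dy .
\]
The derivative of the bracket with respect to $\tau$ is
$y\bigl(\hat\phi_\rho(t-\tau y)-\hat\phi_\rho(t+\tau y)\bigr)$, which is
non-negative because $|t-\tau y|\le t+\tau y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F3}, part 2]
The case $\rho=\sigma=0$ belongs to Theorem~\ref{thm:F1}, so let $\rho>0$. The
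even probability densities $k:=\hat\phi_\rho*\hat\phi_\rho$ and
$\tilde k:=\hat\phi_\rho*\hat\phi_\sigma$ are supported in
$[-2\rho,2\rho]\subset[-\omega,\omega]$. As $\sigma\le\rho$,
Lemma~\ref{lem:tails} gives $T_k\ge T_{\tilde k}$ on $(0,\infty]$. Applying
Lemma~\ref{lem:cell} to both kernels and subtracting, we obtain
$v\,(k*z-\tilde k*z)\ge0$ a.e. So the last term in \eqref{eq:expand} is
non-negative for $w=z$, and by \eqref{eq:inj}
\begin{equation}\label{eq:drop}
D(u)-D(z)\ \ge\ \int_\R(\hat\phi_\rho*v)^2\ >\ 0 .
\end{equation}

Let $(a,b)$ be an inverted cell. There $v$ is identically $1$ or identically
$-1$, and elsewhere $|v|\le1$. Hence, for $x\in(a,b)$,
\begin{equation}\label{eq:triangle}
|\hat\phi_\rho*v(x)|\ \ge\ \int_a^b\hat\phi_\rho(x-y)\,dy
-\int_{\R\setminus(a,b)}\hat\phi_\rho(x-y)\,dy\ =\ h_\rho(x)\ >\ 0 .
\end{equation}
Since $b-a\ge2\rho$, the contribution of this cell to the integral in
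\eqref{eq:drop} is therefore at least
\begin{equation}\label{eq:int2}
\int_a^bh_\rho^2=b-a-2\rho+2\rho\int_0^1(1-s^2)^2\,ds
\ \ge\ \omega-\frac{14}{15}\,\rho .
\end{equation}
By \eqref{eq:cond3}, condition \eqref{eq:goal} holds with
$c=\omega-\frac{14}{15}\rho$. Thus $F_3(u)>F_3(z)$. This proves the theorem,
and with it Corollary~\ref{cor:F2}.
\end{proof}

\section{Discussion}\label{sec:disc}

We close with two by-products of the proof and a comment on the constants.

\medskip\noindent\textbf{Other kernels.}
Let $\phi_1\in\K$ be arbitrary, and put
$\phi_\tau(x):=\tau^{-1}\phi_1(x/\tau)$. The proof of Lemma~\ref{lem:tails}
applies to this family, since the bracket in it is absolutely continuous in
$\tau$. The corresponding function $h_\rho$ is non-negative for
$2\rho\le\omega$, because at each point at most one of its two tails is
non-zero. Only the value of the integral in \eqref{eq:int2} changes. Hence
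part~2 of Theorem~\ref{thm:F3} holds for every such family, with
$\frac{14}{15}$ replaced by $8\int_0^1T_{\phi_1}(1-T_{\phi_1})$.

\medskip\noindent\textbf{Blurring beyond the $X$-dimension.}
The simulations in \cite{CvG} suggest that $F_2$ still recovers $z$ when
$\sigma>\omega$. For $F_2$ the last term of \eqref{eq:expand} vanishes at
$w=z$, so \eqref{eq:drop} holds for any $\phi_\sigma\in\K$, whatever its size.
Apply the first inequality in \eqref{eq:triangle} to a subinterval of length
$\omega$ of each inverted cell. Lemma~\ref{lem:count} then shows that $z$ is
the unique minimiser of $F_2$ over $\B$ whenever
\[
\int_0^\omega\bigl(2\,\phi_\sigma*\chi_{[0,\omega]}-1\bigr)_+^2>\frac2\lambda ,
\]
where $\chi_S$ is the characteristic function of $S$. For the hat function the
expression in parentheses equals $1-2(1-\frac\omega{2\sigma})_+^2$ at
$x=\frac\omega2$. The integral is thus positive for all
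$\sigma<(1+\frac1{\sqrt2})\,\omega\approx1.707\,\omega$. In this range recovery
is exact above a threshold for $\lambda$ that depends only on $\sigma$ and
$\omega$.

\medskip\noindent\textbf{Sharpness.}
Take $\omega\le\frac12$, $z=\chi_{[0,\omega]}$ and $u=0$. Then \eqref{eq:int1}
is an equality, and $F_1(0)-F_1(z)=\lambda(\omega-\frac23\sigma)-2$ for
$\sigma\le\omega$. So condition \eqref{eq:cond1} cannot be weakened. We make no
such claim for \eqref{eq:cond3}, since \eqref{eq:triangle} allows for the worst
possible behaviour of $u$ on both sides of every inverted cell.

\end{document}
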